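\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Endpoint estimates for dynamical boundary conditions]{Endpoint estimates and optimal angles for parabolic equations with dynamical boundary conditions and interfaces}
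\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dynamical boundary condition, maximal parabolic regularity, weak type $(1,1)$, holomorphic semigroup on $L^1$, functional calculus, nonsmooth coefficients}
\subjclass[2020]{35K20, 35R05, 42B20, 47A60, 47D06}

\begin{abstract}
We study divergence form operators with real, bounded, measurable coefficients and dynamical conditions on a rough boundary part and a rough interface. Ter Elst, Meyries and Rehberg proved maximal parabolic regularity on $L^p$ for $1<p<\infty$. Under the same hypotheses we prove the weak type $(1,1)$ endpoint of their theorem, and we show that the semigroup is holomorphic on $L^1$. The angle of sectoriality for $1\le p\le\infty$ and the angle of the holomorphic functional calculus for $1<p<\infty$ both equal the angle on $L^2$, which is zero for symmetric coefficients. An example shows that these equalities fail without the lower density bound on the interface.
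\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the problem
\begin{alignat}{2}
\varepsilon\partial_tu-\nabla\cdot\mu\nabla u&=f_\Omega&\qquad&\text{in }J\times(\Omega\setminus\Sigma),\label{e-first}\\
u&=0&&\text{on }J\times(\partial\Omega\setminus\Gamma),\\
\varepsilon\partial_tu+\nu\cdot\mu\nabla u+bu&=f_\Gamma&&\text{on }J\times\Gamma,\\
\varepsilon\partial_tu+[\nu_\Sigma\cdot\mu\nabla u]&=f_\Sigma&&\text{on }J\times\Sigma,\\
u(0)&=u_0&&\text{in }\Omega\cup\Gamma,\label{e-last}
\end{alignat}
on a bounded interval $J=(0,T)$ and a bounded domain $\Omega\subset\R^d$. The bracket is the jump of the conormal derivative across the interface $\Sigma$. We keep the hypotheses of ter Elst, Meyries and Rehberg \cite{EMR}. Thus there are bi-Lipschitz charts around $\overline\Gamma$, the rest of the boundary is arbitrary, and $\Sigma$ is a $(d-1)$-set. The matrix $\mu$ is real, measurable, bounded and elliptic, and $\varepsilon$ lies between two positive constants.

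For $b=0$, and after division by $\varepsilon$, the spatial part of the problem is an operator $A_p$ in $\LL^p=L^p(\Omega)\oplus L^p(\Gamma\cup\Sigma)$. The main theorem of \cite{EMR}, Theorem~3.4 there, states that $A_p$ has maximal parabolic regularity if $1<p<\infty$. The same paper provides a bounded holomorphic functional calculus of some angle below $\frac\pi2$. Surface diffusion was added in \cite{DMR}. B\"ohnlein, Egert and Rehberg \cite{BER} treated complex $p$-elliptic coefficients and very general measures on the interface, and they obtained an explicit angle for the calculus. For the Laplacian it is $\arcsin|1-\frac2p|$, which tends to $\frac\pi2$ as $p\to1$ or $p\to\infty$.

More is known for regular data. Holomorphy of angle $\frac\pi2$ on $C(\overline\Omega)$ was proved in the smooth case by Engel and Fragnelli \cite{EF}. Binz and ter Elst \cite{BE} obtained it on $C(\overline\Omega)$ and on $\LL^p$, $1\le p<\infty$, for $C^{1,\kappa}$-domains and H\"older continuous coefficients. Their work rests on Poisson bounds for the Dirichlet-to-Neumann semigroup, see \cite{EO}. As far as we know, holomorphy on $\LL^1$ and $p$-independence of the angle have not been obtained for the rough data of \cite{EMR}. One obstacle, pointed out in \cite{BER}, is that volume and interface scale differently, so that the usual extrapolation by kernel bounds does not apply.

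We prove the following with no additional hypothesis. Let $\omega\in[0,\frac\pi2)$ be the angle of sectoriality of $A_2$, so that $\omega=0$ if $\mu$ is symmetric.
\begin{enumerate}
\item There are $C$ and $N$ such that
\[
\|\lambda(\lambda+A_p)^{-1}\|_{p\to p}\le C\big(1+\|\lambda(\lambda+A_2)^{-1}\|_{2\to2}\big)^N
\]
for all $p\in[1,\infty]$ and all $\lambda\neq0$ in the resolvent set of $-A_2$. The angle of $A_p$ is exactly $\omega$ for all $p\in[1,\infty]$. In particular the semigroup is holomorphic on $\LL^1$ (Theorem~\ref{t-res} and Corollary~\ref{c-angle}).
\item The holomorphic functional calculus is of weak type $(1,1)$, and its angle on $\LL^p$ is exactly $\omega$ for all $p\in(1,\infty)$. For symmetric $\mu$ there is a Mikhlin multiplier theorem (Theorem~\ref{t-calc} and Corollary~\ref{c-mikhlin}).
\item If $u_0=0$, then the solution of \eqref{e-first}--\eqref{e-last} satisfies
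\[
\|u'\|_{L^{1,\infty}}+\|A_1u\|_{L^{1,\infty}}\le C\|(f_\Omega,f_\Gamma,f_\Sigma)\|_{L^1},
\]
with norms taken in space and time (Theorem~\ref{t-mr}). The main theorem of \cite{EMR} follows from this by interpolation and duality.
\end{enumerate}
The interface may in fact have any dimension $\ell\in(d-2,d)$. On the other hand, if only an upper density bound is imposed on its measure, then the angle $\arcsin|1-\frac2p|$ can occur and holomorphy on $\LL^1$ can fail (Proposition~\ref{p-example}). So the first two statements do not hold in the generality of \cite{BER}.

Let us describe the method for $\ell=d-1$. The operator $K_t=(1+tA)^{-1}$ spreads mass over a distance $\sqrt t$ in the volume and over a distance $t$ along $\Gamma\cup\Sigma$. We prove no pointwise bound for its kernel, only that a moment of some small order $\delta>0$ has the expected size. For this we use Moser's logarithmic test function \cite{Mos}. We then regard $K_t$ as a $2\times2$ matrix. Little mass passes from the interface to the volume, so this matrix is almost triangular on $\LL^1$ and almost diagonal on $\LL^2$. The diagonal blocks are treated by a commutator argument from the theory of infinite matrices, which goes back to Sj\"ostrand \cite{Sjo} and was developed by Tessera \cite{Tes} and by Shin and Sun \cite{SS}, among others.

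For the weak type estimates we follow Duong and McIntosh \cite{DM} in smoothing the bad part of a Calder\'on--Zygmund decomposition by an operator adapted to $A$. Without kernel bounds the result need not be a good function. We show that it is a good function plus a remainder which is smaller than the original function by the factor $\frac34$, in a norm that counts the volume twice and the interface once. The decomposition can therefore be iterated.

Section~\ref{s-ell} contains the setting and the resolvent estimates. In Section~\ref{s-weak} we prove the weak type criterion and apply it to the functional calculus. Parabolic equations are treated in Section~\ref{s-par}, the example is in Section~\ref{s-ex}, and Section~\ref{s-rem} contains remarks, including one on the Dirichlet-to-Neumann operator.

\section{Elliptic operators on $\LL^p$}\label{s-ell}

\subsection{Notation}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded domain, let $\Gamma\subset\partial\Omega$ be relatively open and put $D=\partial\Omega\setminus\Gamma$. Open balls are denoted by $B(x,r)$, and $s'$ is the exponent conjugate to $s$. The letters $C$ and $c$ stand for positive constants which depend only on the data of the problem and on fixed exponents. We write $\|\cdot\|_{1,\infty}$ for the quasi-norm of weak $L^1$.

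Let $\cS_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\theta\}$. The \emph{angle} $\omega(A)$ of an operator $A$ is the infimum of all $\theta$ such that $z(z-A)^{-1}$ exists and is uniformly bounded for $z\notin\overline{\cS_\theta}$. A densely defined operator $-A$ generates a bounded holomorphic semigroup if and only if $\omega(A)<\frac\pi2$, and then the semigroup has angle $\frac\pi2-\omega(A)$.

\subsection{The function spaces}
Let $C^\infty_\Gamma$ be the set of restrictions to $\overline\Omega$ of functions in $C_c^\infty(\R^d\setminus D)$, and let $V$ be its closure in $W^{1,2}(\Omega)$. The next two assumptions are in force except in Section~\ref{s-ex}.

\begin{assu}\label{a-chart}
Each $x\in\overline\Gamma$ has an open neighbourhood $\mathcal V$ with a bi-Lipschitz bijection $\Phi\colon\mathcal V\to(-1,1)^d$ such that $\Phi(x)=0$ and $\Phi(\Omega\cap\mathcal V)=(-1,1)^{d-1}\times(-1,0)$.
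\end{assu}

\begin{assu}\label{a-sigma}
We are given $\ell\in(d-2,d)$ and a finite Borel measure $\sigma$ with support $\Lambda\subset\overline\Omega$ such that
\begin{equation}\label{e-ahlfors}
c\,r^\ell\le\sigma(B(x,r))\le C\,r^\ell\qquad(x\in\Lambda,\ 0<r\le1).
\end{equation}
\end{assu}

The upper bound then holds for all $x\in\R^d$ and $r>0$, and $\Lambda$ is a Lebesgue null set. If $\Lambda$ is empty, then all statements about it are void.

\begin{rem}\label{r-EMR}
This contains the setting of \cite{EMR}. Let $\Sigma\subset\Omega$ be a $(d-1)$-set. Cover $\overline\Gamma$ by finitely many sets $\Phi^{-1}([-\frac12,\frac12]^{d-1}\times\{0\})$, and let $W\subset\partial\Omega$ be their union. Density bounds pass to finite unions and to centres in the closure. Hence the restriction $\sigma$ of the Hausdorff measure $\mathcal H_{d-1}$ to $\Sigma\cup W$ satisfies \eqref{e-ahlfors} with $\ell=d-1$. Only the part of $\sigma$ outside $D$ enters the spaces below, and this part is $\mathcal H_{d-1}$ on $\Gamma\cup\Sigma$. In particular, $\Gamma$ itself need not be a $(d-1)$-set.
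\end{rem}

We use the index $0$ for the volume and the index $1$ for the lower dimensional part. Let $\sigma_0$ be Lebesgue measure, let $\sigma_1=\sigma$, and put
\[
X_0=\Omega\setminus\Lambda,\quad X_1=\Lambda\setminus D,\quad X=X_0\cup X_1,\qquad
\Lambda_0=\overline\Omega,\quad\Lambda_1=\Lambda,\qquad \ell_0=d,\quad\ell_1=\ell .
\]
The length scale on $X_j$ which belongs to the time $t>0$ is
\[
r_j(t)=t^{1/\beta_j},\qquad\text{where }\beta_j=\ell_j-d+2 .
\]
Note that $0<\beta_1<\beta_0=2$. The following lemma contains the Sobolev, trace and Poincar\'e inequalities that we need.

\begin{lemma}\label{l-local}
There are $r_*\in(0,1]$ and $c_0\ge1$ with the following property. Let $q\in[2,\infty)$ with $(d-2)q<2\ell$, let $i,j\in\{0,1\}$, $x\in\Lambda_j$ and $0<r\le r_*$. Put $B=B(x,r)$ and $B'=B(x,c_0r)$. Then for all $u\in C_\Gamma^\infty$
\begin{equation}\label{e-local}
r^{-\ell_i/q}\|u\|_{L^q(X_i\cap B;\sigma_i)}\le C\Big(r^{1-d/2}\|\nabla u\|_{L^2(\Omega\cap B')}+r^{-\ell_j/2}\|u\|_{L^2(X_j\cap B';\sigma_j)}\Big).
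\end{equation}
\end{lemma}

\begin{proof}
Cover $\overline\Gamma$ by finitely many charts. If $r_*$ is small, then $B$ either misses $\overline\Gamma$ or lies in one of them. In the first case let $\tilde u$ be the extension of $u$ by zero. In the second case put $\tilde u=u\circ\Phi^{-1}\circ\Pi\circ\Phi$, where $\Pi(y',y_d)=(y',-|y_d|)$. The map $\Phi^{-1}\circ\Pi\circ\Phi$ is Lipschitz, fixes $\overline\Omega\cap\mathcal V$ pointwise and is bi-Lipschitz on $\mathcal V\setminus\overline\Omega$. So in both cases $\tilde u$ is Lipschitz on $B$ and equals $u$ on $\overline\Omega\cap B$. For a suitable $c_0$, the $L^2(B)$-norms of $\tilde u$ and $\nabla\tilde u$ are at most $C$ times the $L^2(\Omega\cap B')$-norms of $u$ and $\nabla u$, respectively.

Let $\tilde u_B$ be the mean of $\tilde u$ over $B$. Choose $a>0$ with $(d-2+a)q<2\ell$. For $y\in B$ the classical potential estimate and the Cauchy--Schwarz inequality give
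\[
|\tilde u(y)-\tilde u_B|^2\le C\Big(\int_B\frac{|\nabla\tilde u(z)|}{|y-z|^{d-1}}\,dz\Big)^2\le Cr^a\int_B\frac{|\nabla\tilde u(z)|^2}{|y-z|^{d-2+a}}\,dz .
\]
Minkowski's inequality in $L^{q/2}(B;\sigma_i)$ and the upper density bound yield
\[
r^{-\ell_i/q}\|\tilde u-\tilde u_B\|_{L^q(B;\sigma_i)}\le Cr^{1-d/2}\|\nabla\tilde u\|_{L^2(B)}.
\]
The same holds with $(j,2)$ in place of $(i,q)$. Since $\sigma_j(B)\ge cr^{\ell_j}$, it follows that $|\tilde u_B|$ is bounded by the right hand side of \eqref{e-local}. Together these estimates prove the lemma.
\end{proof}

By the case $i=1$, $j=0$, $q=2$, restriction to $X_1$ extends to a bounded trace operator $V\to L^2(X_1;\sigma)$. In this way we regard elements of $V$ as functions on $X$, and \eqref{e-local} extends to $V$. The space $V$ is stable under multiplication by smooth functions and under composition with Lipschitz functions vanishing at $0$, and both operations commute with the trace; see \cite[Section~2.1]{BER} for the composition.

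\begin{assu}
The function $\mu\colon\Omega\to\R^{d\times d}$ is measurable and bounded, and $\mu(x)\xi\cdot\xi\ge c|\xi|^2$ for all $x\in\Omega$ and $\xi\in\R^d$. The function $\varepsilon\colon X\to(0,\infty)$ is measurable, and $\varepsilon$ and $\varepsilon^{-1}$ are bounded.
\end{assu}

We equip $X$ with the finite measure $m=\varepsilon(\sigma_0+\sigma_1)$ and put $\LL^p=L^p(X;m)$, with norm $\|\cdot\|_p$. From now on Lebesgue spaces on subsets of $X$ refer to $m$. The space $V$ is dense in $\LL^2$, because $m$ is a finite Borel measure on the open set $\R^d\setminus D$.

\subsection{The operator on $\LL^p$}
The form
\[
\gt[u,v]=\int_\Omega\mu\nabla u\cdot\overline{\nabla v}\,dx\qquad(u,v\in V)
\]
is closed and sectorial in $\LL^2$, with vertex $0$. Let $A=A_2$ be the associated operator and put
\[
\omega=\omega(A_2)\in[0,\tfrac\pi2).
\]
In the situation of Remark~\ref{r-EMR}, $A$ is the operator called $\varepsilon^{-1}A_2$ in \cite{EMR}. The adjoint $A^*$ belongs to the transpose of $\mu$, so everything proved for $A$ holds for $A^*$ as well. If $\mu$ is symmetric, then $A$ is self-adjoint and $\omega=0$.

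For $t>0$ let $K_t=(1+tA)^{-1}$. Thus $u=K_tf$ is the element of $V$ with
\begin{equation}\label{e-weak}
t\,\gt[u,v]+\int_Xu\,\overline v\,dm=\int_Xf\,\overline v\,dm\qquad(v\in V).
\end{equation}
If $f$ is real and $f\le k$ for a constant $k\ge0$, then $v=(u-k)^+$ shows that $u\le k$. Hence $K_t$ and $K_t^*$ are positive contractions on every $\LL^p$. As in \cite{EMR}, the semigroup $e^{-tA}$ induces $C_0$-semigroups of contractions on $\LL^p$ for $1\le p<\infty$, with generators $-A_p$. We define $A_\infty$ by duality. Then $K_t=(1+tA_p)^{-1}$ for all $p$, and we often omit the index.

\begin{lemma}\label{l-smooth}
Let $s\in(1,\infty)$ with $(d-2)s<\ell$. Then for all $j\in\{0,1\}$, $t>0$ and $f\in\LL^1$
\[
\|K_tf\|_{L^s(X_j)}\le C\,r_j(t\wedge1)^{-\ell_j/s'}\|f\|_1 .
\]
\end{lemma}

\begin{proof}
We use the truncation argument of \cite{BBG}. Choose $q>2s$ with $(d-2)q<2\ell$. First let $t\le t_*:=r_*^2$, so that $r:=r_j(t)\le r_*$. Apply \eqref{e-local} with $i=j$ at the points of a maximal $r$-separated subset of $X_j$. The enlarged balls have bounded overlap, $q\ge2$ and $r^{\beta_j}=t$. Therefore
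\[
\|v\|_{L^q(X_j)}^2\le Cr^{-\ell_j(1-2/q)}\big(t\|\nabla v\|_{L^2(\Omega)}^2+\|v\|_2^2\big)\qquad(v\in V).
\]
We may assume that $0\le f\in\LL^2$. Put $u=K_tf$ and $v=u\wedge k$ with $k>0$. By \eqref{e-weak} the last bracket is at most $Ck\|f\|_1$. Hence
\[
k\,m(X_j\cap\{u>k\})^{2/q}\le Cr^{-\ell_j(1-2/q)}\|f\|_1 .
\]
This is a bound in weak $L^{q/2}$. Since $\|u\|_1\le\|f\|_1$ and $1<s<q/2$, the assertion follows. For $t>t_*$ use the identity $K_t=K_{t_*}\big(\frac{t_*}t+(1-\frac{t_*}t)K_t\big)$.
\end{proof}

We fix one such $s$. By the Dunford--Pettis theorem $K_t$ has a kernel $k_t\ge0$ with respect to $m$, and for almost every $y$
\begin{equation}\label{e-kernel}
\|k_t(\cdot,y)\|_1\le1,\qquad\|k_t(\cdot,y)\|_{L^s(X_j)}\le Cr_j(t\wedge1)^{-\ell_j/s'} .
\end{equation}

\begin{lemma}\label{l-decay}
There is a $\delta_0>0$ such that, for all $j\in\{0,1\}$, $x\in\Lambda_j$, $t>0$ and $r_j(t)\le r\le R$, the function $u=K_t\one_{X\setminus B(x,R)}$ satisfies $u\le C(r/R)^{\delta_0}$ almost everywhere on $X\cap B(x,r)$.
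\end{lemma}

\begin{proof}
Let $U(\rho)\in[0,1]$ be the Lebesgue essential supremum of $u$ on $\Omega\cap B(x,\rho)$. Then also $u\le U(\rho)$ on $X_1\cap B(x,\rho)$, because $\eta\,(u-U(\rho))^+=0$ in $V$ for all $\eta\in C_c^\infty(B(x,\rho))$. We claim that there is a constant $\vartheta<1$ with
\begin{equation}\label{e-step}
U(\rho/2)\le\vartheta\,U(2c_0\rho)\qquad\text{if }r_j(t)\le\rho\le r_*\text{ and }2c_0\rho\le R .
\end{equation}
Iteration of \eqref{e-step} gives the lemma with $R\wedge r_*$ in place of $R$ in the bound. This suffices, since $u=0$ if $R>\diam\Omega$.

To prove \eqref{e-step}, let $U'>U(2c_0\rho)$ and put $v=(u\wedge U(2c_0\rho))/U'$ and $w=-\log(1-v)$. These are bounded nonnegative elements of $V$, and
\begin{equation}\label{e-hom}
\gt[v,\phi]+t^{-1}\int_Xv\phi\,dm=0
\end{equation}
for all real $\phi\in V$ which vanish outside a compact subset of $B(x,2c_0\rho)$. Choose a real $\eta\in C_c^\infty(B(x,2c_0\rho))$ with $\eta=1$ on $B(x,c_0\rho)$ and $|\nabla\eta|\le C/\rho$. With $\phi=\eta^2v/(1-v)$ we obtain
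\[
\int_\Omega\eta^2\mu\nabla w\cdot\nabla w\,dx+\frac1t\int_X\frac{\eta^2v^2}{1-v}\,dm=-2\int_\Omega\eta v\,\mu\nabla w\cdot\nabla\eta\,dx .
\]
Now $0\le v\le1$ and $v^2/(1-v)=4\sinh^2(w/2)\ge w^2$. Hence
\[
\int_\Omega\eta^2|\nabla w|^2\,dx+\frac1t\int_X\eta^2w^2\,dm\le C\rho^{d-2}.
\]
Since $t\rho^{d-2}\le\rho^{\ell_j}$, the estimate \eqref{e-local} with $i=0$ and $q=2$ gives
\begin{equation}\label{e-wL2}
\rho^{-d}\int_{\Omega\cap B(x,\rho)}w^2\,dx\le C .
\end{equation}

Next let $\phi$ in \eqref{e-hom} be bounded and nonnegative. Using $\phi/(1-v)$ as a test function we find
\[
\gt[w,\phi]=\gt\Big[v,\frac\phi{1-v}\Big]-\int_\Omega\phi\,\mu\nabla w\cdot\nabla w\,dx\le0 .
\]
Take $\phi=\chi^2w^{2k-1}$ with $k\ge1$ and a real $\chi\in C_c^\infty(B(x,\rho))$. It follows that $\|\nabla(\chi w^k)\|_{L^2(\Omega)}\le C\|w^k\nabla\chi\|_{L^2(\Omega)}$, with $C$ independent of $k$. By \eqref{e-local} with $i=j=0$ and some $q>2$,
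\[
\Big(\rho^{-d}\int_\Omega|\chi w^k|^q\,dx\Big)^{2/q}\le C\rho^{-d}\int_\Omega(\chi^2+\rho^2|\nabla\chi|^2)\,w^{2k}\,dx .
\]
Moser's iteration, with $k=(q/2)^n$ and the radii $(1+2^{-n})\rho/2$, together with \eqref{e-wL2}, now gives $w\le C_1$ on $\Omega\cap B(x,\rho/2)$. Letting $U'\downarrow U(2c_0\rho)$ proves \eqref{e-step} with $\vartheta=1-e^{-C_1}$.
\end{proof}

Fix $\delta>0$ with $\delta<\min(1,\delta_0,d/s')$.

\begin{proposition}\label{p-kernel}
Let $t\in(0,1]$ and $j\in\{0,1\}$. Then for almost every $y\in X$
\begin{align}
\int_Xk_t(x,y)\,|x-y|^\delta\,dm(x)&\le C\big(r_j(t)+\dist(y,\Lambda_j)\big)^\delta,\label{e-moment}\\
\int_{X_0}k_t(x,y)\,dm(x)&\le C\Big(\frac{r_1(t)+\dist(y,\Lambda)}{\sqrt t}\Big)^{\delta/2}.\label{e-bulk}
\end{align}
The same estimates hold for the transposed kernel.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l-decay} to $K_t^*$, with rational radii and with centres in a countable dense subset of $\Lambda_j$. Let $y$ lie outside all the exceptional null sets, and put $\rho_j=r_j(t)+\dist(y,\Lambda_j)$. There are a centre $z$ and a rational $r\in(\rho_j,2\rho_j)$ with $y\in B(z,r)$. For rational $R\ge r$ one has $B(z,R)\subset B(y,2R)$, so
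\[
\int_{|x-y|\ge2R}k_t(x,y)\,dm(x)\le(K_t^*\one_{X\setminus B(z,R)})(y)\le C(\rho_j/R)^{\delta_0}.
\]
Since $\delta<\delta_0$ and the total mass is at most $1$, this gives \eqref{e-moment}.

For \eqref{e-bulk} we may assume that $\rho_1\le\sqrt t$. Split the integral at $|x-y|=R:=(\rho_1\sqrt t)^{1/2}$. By \eqref{e-kernel} and H\"older's inequality the inner part is at most $C(R/\sqrt t)^{d/s'}$. By \eqref{e-moment} the outer part is at most $C(\rho_1/R)^\delta$. The transposed kernel is the kernel of $K_t^*$.
\end{proof}

Let $K_t^{ij}=\one_{X_i}K_t\one_{X_j}$ and $\gamma=\frac\delta2\min(1,\frac1{\beta_1}-\frac12)$. Note that $0<\gamma<1$ and $\gamma\le\delta/\beta_j$. By \eqref{e-bulk}, interpolation with $\LL^\infty$ and duality,
\begin{equation}\label{e-blocks}
\|K_t^{01}\|_{1\to1}\le Ct^\gamma,\qquad\|K_t^{01}\|_{2\to2}+\|K_t^{10}\|_{2\to2}\le Ct^{\gamma/2}\qquad(0<t\le1).
\end{equation}

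\subsection{An inversion lemma}
The next lemma adapts to integral operators the matrix argument of \cite{Sjo,Tes,SS} mentioned in the introduction. The order $\delta$ may be arbitrarily small.

\begin{lemma}\label{l-inv}
Let $j\in\{0,1\}$ and $r,c_1>0$. Let $K$ be an operator on $X_j$ with a complex kernel $k$ such that $\|K\|_{1\to s}\le c_1r^{-\ell_j/s'}$ and, for almost every $y$,
\[
\int_{X_j}\big(|k(x,y)|+|k(y,x)|\big)\Big(1+\frac{|x-y|}r\Big)^\delta dm(x)\le c_1 .
\]
Suppose that $M\ge1$ and $\|u\|_2\le M\|(1-K)u\|_2$ for all $u\in L^2(X_j)$. Then
\[
\|u\|_1\le CM^{N_0}\|(1-K)u\|_1\qquad(u\in L^2(X_j)),
\]
where $C$ and $N_0$ may depend on $c_1$, but not on $r$, $M$ or $K$.
\end{lemma}

\begin{proof}
Let $1\le q<p\le2$ be such that $h=\frac1q-\frac1p$ satisfies $h\le\frac1{2s'}$ and $\ell_jh\le\frac\delta2$. Suppose that $\|u\|_p\le M_p\|(1-K)u\|_p$ for all $u\in L^2(X_j)$, where $M_p\ge1$. We show the same for $q$, with $M_q=CM_p^2$. A fixed finite number of such steps leads from $2$ to $1$.

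By Schur's test $K$ is bounded on every Lebesgue space. Interpolating this with the bound from $L^1$ to $L^s$, with weight $s'h\le\frac12$ on the latter, gives $\|K\|_{q\to p}\le Cr^{-\ell_jh}$.

Let $L\ge1$, let $v\in L^2(X_j)$ vanish outside a cube $Q$ of side $2Lr$, and put $g=(1-K)v$. Then $v=\one_Q(g+Kv)$ and $(1-K)Kv=Kg$. Since $m(X_j\cap Q)\le C(Lr)^{\ell_j}$, H\"older's inequality gives
\begin{equation}\label{e-cube}
\|v\|_q\le\|g\|_q+C(Lr)^{\ell_jh}M_p\|Kg\|_p\le CM_pL^{\delta/2}\|(1-K)v\|_q .
\end{equation}
For $n\in\mathbb Z^d$ put $\eta_n(x)=\prod_{i=1}^d(1-|x_i/(Lr)-n_i|)^+$. This is a partition of unity with bounded overlap, and $\sum_n|\eta_n(x)-\eta_n(y)|\le C(|x-y|/(Lr))^\delta$. By Schur's test
\[
\Big(\sum_n\|[\eta_n,K]u\|_q^q\Big)^{1/q}\le\Big\|\sum_n|[\eta_n,K]u|\Big\|_q\le CL^{-\delta}\|u\|_q .
\]
Apply \eqref{e-cube} to $v=\eta_nu$, use $(1-K)(\eta_nu)=\eta_n(1-K)u+[\eta_n,K]u$, and sum the $q$-th powers. The result is
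\[
\|u\|_q\le C_2M_p\big(L^{\delta/2}\|(1-K)u\|_q+L^{-\delta/2}\|u\|_q\big)
\]
with $C_2\ge1$. Now choose $L^{\delta/2}=2C_2M_p$.
\end{proof}

\subsection{Consequences for the operators $A_p$}
For $\lambda\ne0$ in the resolvent set of $-A_2$ we write
\[
R(\lambda)=\lambda(\lambda+A)^{-1},\qquad M(\lambda)=1+\|R(\lambda)\|_{2\to2}.
\]

\begin{definition}
Let $j\in\{0,1\}$, let $F\subset X_j$ be a Borel set and let $\tau\in(0,1]$. The pair $(F,\tau)$ is \emph{admissible} if $j=1$, or if $j=0$ and $\dist(F,\Lambda)\ge\sqrt\tau$. We put
\[
F_\tau=\{x\in X_j:\dist(x,F)<r_j(\tau)\}.
\]
\end{definition}

\begin{theorem}\label{t-res}
There are $C>0$ and $N\in\N$ such that the following holds for all $\lambda\ne0$ in the resolvent set of $-A_2$.
\begin{enumerate}
\item[(i)] For all $p\in[1,\infty]$ the operator $\lambda+A_p$ is invertible and $\|R(\lambda)\|_{p\to p}\le CM(\lambda)^N$.
\item[(ii)] If $(F,\tau)$ is admissible and $f\in\LL^1$ vanishes outside $F$, then
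\[
\|R(\lambda)f\|_{L^1(X\setminus F_\tau)}\le CM(\lambda)^N(1+|\lambda|\tau)^{-\gamma}\|f\|_1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The value of $N$ may increase during the proof. Put $M=M(\lambda)$, $t=2/|\lambda|$, $a=1-t\lambda$ and $K=K_t$. Then $1\le|a|\le3$ and $1-aK=t(\lambda+A_p)K$. So $\lambda+A_p$ is invertible if and only if $1-aK$ is invertible on $\LL^p$, and then
\begin{equation}\label{e-G}
(1-aK)^{-1}=1+\frac a{t\lambda}R(\lambda).
\end{equation}
In particular $\|(1-aK)^{-1}\|_{2\to2}\le2M$.

`(i)'. Let $f\in\LL^2$ and $u=(1-aK)^{-1}f$, and denote the restrictions to $X_j$ by $f_j$ and $u_j$. We prove that
\begin{equation}\label{e-two}
\|u\|_1\le CM^N\|f\|_1,\qquad\text{and}\qquad\|u_0\|_1\le CM^Nt^\gamma\|f\|_1\quad\text{if }f_0=0 .
\end{equation}
Let $t_0=cM^{-N_1}\le1$, with $c$ small and $N_1$ large. Suppose first that $t\le t_0$. By \eqref{e-blocks} we can arrange that $\|a(K^{01}+K^{10})\|_{2\to2}\le1/(4M)$. Then $1-aK^{jj}$ has an inverse of norm at most $4M$ on $L^2(X_j)$. By \eqref{e-kernel} and \eqref{e-moment}, Lemma~\ref{l-inv} applies to $aK^{jj}$ with $r=r_j(t)$. With $M_1=CM^{N_0}$ and \eqref{e-blocks} we obtain
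\[
\|u_0\|_1\le M_1\big(\|f_0\|_1+C_3t^\gamma\|u_1\|_1\big),\qquad\|u_1\|_1\le M_1\big(\|f_1\|_1+3\|u_0\|_1\big).
\]
We can also arrange that $3C_3M_1^2t_0^\gamma\le\frac12$. Then $\|u_1\|_1\le2M_1\|f_1\|_1+6M_1^2\|f_0\|_1$, and \eqref{e-two} follows.

Now let $t>t_0$. By Lemma~\ref{l-smooth} and interpolation with $\LL^\infty$, the operator $K$ maps $\LL^p$ to $\LL^{ps}$ for every $p$, with norm at most $CM^N$. Choose $n$ with $s^n\ge2$. Then $\|K^n\|_{1\to2}\le CM^N$. Since $m$ is finite, the identity
\[
(1-aK)^{-1}=\sum_{i=0}^{n-1}(aK)^i+(1-aK)^{-1}(aK)^n
\]
gives the first estimate in \eqref{e-two}. The second follows from it, since $t^{-\gamma}\le CM^{\gamma N_1}$.

Thus $1-aK$ is bounded below on $\LL^1$ and has dense range, and \eqref{e-two} extends to $f\in\LL^1$. This proves (i) for $p=1$. The same result for $A^*$ gives the case $p=\infty$, and the rest follows by interpolation.

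`(ii)'. By (i) we may assume that $t\le\tau$. Let $F\subset X_j$, $u=(1-aK)^{-1}f$ and $\psi=1\wedge(\dist(\cdot,F)/r_j(\tau))$. Since $\psi f=0$, we have $(1-aK)(\psi u)=a[\psi,K]u$. Moreover $|\psi(x)-\psi(y)|\le1\wedge(|x-y|/r_j(\tau))^\delta$. Therefore \eqref{e-moment} gives
\[
\|[\psi,K]u\|_1\le\begin{cases}C(t/\tau)^\gamma\|u\|_1&\text{if }j=0,\\ C(t/\tau)^\gamma\|u_1\|_1+\|u_0\|_1&\text{if }j=1.\end{cases}
\]
In both cases \eqref{e-two} and $\tau\le1$ yield $\|\psi u\|_1\le CM^N(t/\tau)^\gamma\|f\|_1$. If $j=0$, then $\psi=1$ on $X\setminus F_\tau$ by admissibility. If $j=1$, then $\psi=1$ on $X_1\setminus F_\tau$, and $u_0$ is estimated by \eqref{e-two}. Finally, $|R(\lambda)f|\le2|u|$ outside $F$ by \eqref{e-G}.
\end{proof}

From now on $N$ is the number in Theorem~\ref{t-res}.

\begin{corollary}\label{c-angle}
One has $\omega(A_p)=\omega$ for all $p\in[1,\infty]$. In particular, $-A_1$ generates a bounded holomorphic $C_0$-semigroup of angle $\frac\pi2-\omega$ on $\LL^1$.
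\end{corollary}

\begin{proof}
Theorem~\ref{t-res}(i) gives $\omega(A_p)\le\omega$. Let $p\in[1,\infty)\setminus\{2\}$, and choose $q\in(1,\infty)$ and $\theta\in(0,1)$ with $\frac12=\frac{1-\theta}p+\frac\theta q$. Stein's interpolation theorem, applied to the holomorphic semigroups, gives $\omega\le(1-\theta)\omega(A_p)+\theta\omega(A_q)$. Hence $\omega\le\omega(A_p)$. The case $p=\infty$ follows by duality.
\end{proof}

\section{Weak type estimates}\label{s-weak}

\subsection{A criterion}
We treat operators in space and in space-time together. Let $n\in\{0,1\}$, and put $Y=J^n\times X$ and $Y_j=J^n\times X_j$, with the product measure $\gm$. If $n=0$, then all time variables are to be omitted. If $n=1$, then constants may depend on $T$.

By \eqref{e-bulk} we can choose first $\kappa\ge1$ large and then $\tau_*\in(0,1/\kappa]$ small such that, for all $\tau\le\tau_*$,
\begin{equation}\label{e-quarter}
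\int_{X_0}k_{\kappa\tau}(x,y)\,dm(x)\le\frac14\qquad\text{for almost every $y$ with }\dist(y,\Lambda)\le2\sqrt\tau .
\end{equation}
Define contractions $P_\tau$ on $L^1(Y)$ by $P_\tau=K_{\kappa\tau}$ if $n=0$, and by
\[
(P_\tau f)(t)=\frac1\tau\int_{(t-\tau)^+}^tK_{\kappa\tau}f(t')\,dt'\qquad\text{if }n=1 .
\]

\begin{proposition}\label{p-CZ}
Let $\cT$ be a bounded operator on $L^1(Y)$, and let $H>0$ be such that $\|\cT\|_{2\to2}\le H$. Suppose that
\begin{equation}\label{e-horm}
\int_{Y\setminus((I+[0,2\tau])^n\times F_\tau)}|\cT(1-P_\tau)f|\,d\gm\le H\|f\|_1
\end{equation}
whenever $(F,\tau)$ is admissible, $\tau\le\tau_*$, $I$ is an interval and $f\in L^1(Y)$ vanishes outside $I^n\times F$. Then $\|\cT f\|_{1,\infty}\le CH\|f\|_1$ for all $f\in L^1(Y)$, with $C$ independent of $\cT$.
\end{proposition}

\begin{proof}
We may assume that $H=1$. Fix $\alpha>0$ and put
\[
\|f\|_*=2\|f\|_{L^1(Y_0)}+\|f\|_{L^1(Y_1)} .
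\]
We claim that for every $f\in L^1(Y)$ there are a decomposition $f=g+w+h$ in $L^1(Y)$ and a set $E\subset Y$ with
\begin{equation}\label{e-dec}
\begin{aligned}
\|g\|_2^2&\le C\alpha\|f\|_1,&\qquad\gm(E)&\le C\alpha^{-1}\|f\|_1,\\
\|\cT w\|_{L^1(Y\setminus E)}&\le C\|f\|_1,&\|h\|_*&\le\tfrac34\|f\|_* .
\end{aligned}
\end{equation}
Assume this for the moment. Apply it to $f$, then to the remainder $h$, and so on, always with the same $\alpha$. The $k$-th remainder has $L^1$-norm at most $2(3/4)^k\|f\|_1$. So the good parts sum in $L^2(Y)$ to a function $\tilde g$ with $\|\tilde g\|_2^2\le C\alpha\|f\|_1$, and the union $\tilde E$ of the exceptional sets has measure at most $C\alpha^{-1}\|f\|_1$. The parts $w$ sum to $f-\tilde g$ in $L^1(Y)$. As $\cT$ is continuous on $L^1(Y)$, we get $\|\cT(f-\tilde g)\|_{L^1(Y\setminus\tilde E)}\le C\|f\|_1$. Chebyshev's inequality then gives $\gm(|\cT f|>\alpha)\le C\alpha^{-1}\|f\|_1$.

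It remains to prove the claim. Let $C_0$ be a large constant. If $\alpha\le C_0\|f\|_1$, take $E=Y$, $w=f$ and $g=h=0$. So let $\alpha>C_0\|f\|_1$.

\emph{Step 1: the covering.} Regard $Y_j$ as a subset of $Z_j$, where $Z_0=\R^n\times\R^d$ and $Z_1=\R^n\times\Lambda$. Let $|\cdot|$ denote the product of Lebesgue measure and $\sigma_j$ on $Z_j$. It is comparable to $\gm$ on $Y_j$. For $z=(t,x)\in Z_j$ put
\[
Q(z,\tau)=Z_j\cap\big((t-\tau,t+\tau)^n\times B(x,r_j(\tau))\big),\qquad LQ(z,\tau)=Q(z,L\tau).
\]
The set $Q(z,\tau)$ is the ball of radius $\sqrt\tau$ for the metric $\max(|t-t'|^{1/2},|x-x'|^{\beta_j/2})$. The measure on $Z_j$ is doubling, and $|Q(z,\tau)|$ is comparable to $\tau^nr_j(\tau)^{\ell_j}$ for $\tau\le1$.

Let $z\in Y_j$ be a Lebesgue point of $f\one_{Y_j}$ with $|f(z)|>\alpha$. Consider those $\tau$ for which the mean of $|f|\one_{Y_j}$ over $Q(z,\tau)$ exceeds $\alpha$. If $C_0$ is large, they are all at most $\tau_*/25$. Choose one which exceeds half of their supremum, and apply Vitali's covering lemma. Doing this for both $j$, we obtain countably many $Q_i=Q(z_i,\tau_i)\subset Z_{j(i)}$ with $\tau_i\le\tau_*$, such that the sets $\frac1{25}Q_i$ with the same $j(i)$ are disjoint and
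\begin{equation}\label{e-cover}
f=g'+\sum_if_i,\qquad|g'|\le\alpha,\qquad\|f_i\|_1\le C\alpha|Q_i|,\qquad\sum_i|Q_i|\le C\alpha^{-1}\|f\|_1 .
\end{equation}
Here $g'$ and the $f_i$ are restrictions of $f$ to disjoint sets, and $f_i$ vanishes outside $Q_i\cap Y_{j(i)}$.

\emph{Step 2: the part $w$.} Put $\tau_{i,k}=4^{-k}\tau_i$. If $j(i)=1$, let $f_{i,0}=f_i$ and $f_{i,k}=0$ for $k\ge1$. If $j(i)=0$, let $f_{i,0}$ be the restriction of $f_i$ to $\{\dist(x,\Lambda)\ge\sqrt{\tau_i}\}$, and for $k\ge1$ let $f_{i,k}$ be its restriction to
\[
\{\sqrt{\tau_{i,k}}\le\dist(x,\Lambda)<2\sqrt{\tau_{i,k}}\}.
\]
Then $f_i=\sum_kf_{i,k}$, because $\Lambda$ is closed and disjoint from $X_0$. Put
\[
v_{i,k}=P_{\tau_{i,k}}f_{i,k},\qquad w=\sum_{i,k}(f_{i,k}-v_{i,k}),\qquad E=\bigcup_i(4Q_i\cap Y_{j(i)}).
\]
The hypothesis \eqref{e-horm} applies to $f_{i,k}$ and $\tau_{i,k}$. The set omitted there meets $Y$ only inside $E$, since $2r_j(\tau)\le r_j(4\tau)$. This proves the assertions on $w$ and $E$ in \eqref{e-dec}.

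\emph{Step 3: the part $g$.} Let $L\ge4$, fix $i$ and write $j=j(i)$. Let $g_i$ be the restriction of $v_{i,0}$ to $Y_j\cap LQ_i\cap\{|v_{i,0}|\le L\alpha\}$. The operator $P_{\tau_i}$ moves mass by at most $\tau_i$ in time. So mass which starts in $Q_i$ and arrives in $Y_j\setminus LQ_i$ travels at least $\frac12r_j(L\tau_i)$ in space. By \eqref{e-moment},
\[
\int_{Y_j\setminus LQ_i}|v_{i,0}|\,d\gm\le C(\kappa/L)^{\delta/\beta_j}\|f_{i,0}\|_1 .
\]
Lemma~\ref{l-smooth} and Young's inequality give $\|v_{i,0}\|_{L^s(Y_j)}\le C|Q_i|^{-1/s'}\|f_{i,0}\|_1$. With \eqref{e-cover} it follows that
\[
\int_{Y_j\cap\{|v_{i,0}|>L\alpha\}}|v_{i,0}|\,d\gm\le(L\alpha)^{1-s}\|v_{i,0}\|_{L^s(Y_j)}^s\le CL^{1-s}\|f_{i,0}\|_1 .
\]
Hence we can fix a constant $L$ such that
\begin{equation}\label{e-rest}
\|v_{i,0}-g_i\|_{L^1(Y_{j(i)})}\le\tfrac14\|f_{i,0}\|_1\qquad\text{for all }i .
\end{equation}
Put $g=g'+\sum_ig_i$. Let $\mathcal M$ be the uncentred maximal operator on $Z_j$. For $0\le\phi\in L^2(Z_j)$,
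\[
\sum_{j(i)=j}\int_{LQ_i}\phi\le C\sum_{j(i)=j}\int_{\frac1{25}Q_i}\mathcal M\phi\le C\Big(\sum_i|Q_i|\Big)^{1/2}\|\phi\|_{L^2(Z_j)} .
\]
Since $|g_i|\le L\alpha\one_{LQ_i}$, duality and \eqref{e-cover} give $\|g\|_2^2\le C\alpha\|f\|_1$.

\emph{Step 4: the remainder.} We have $h=f-g-w=\sum_{i,k}h_{i,k}$, where $h_{i,0}=v_{i,0}-g_i$ and $h_{i,k}=v_{i,k}$ for $k\ge1$. In every case
\[
\|h_{i,k}\|_{L^1(Y_0)}\le\tfrac14\|f_{i,k}\|_1 .
\]
This is \eqref{e-rest} if $j(i)=0$ and $k=0$, and it follows from \eqref{e-quarter} otherwise. If $j(i)=0$, then the contractivity of $P_\tau$ gives $\|h_{i,k}\|_*\le(\frac12+1)\|f_{i,k}\|_1=\frac34\|f_{i,k}\|_*$. If $j(i)=1$, then \eqref{e-rest} gives $\|h_{i,0}\|_*\le(\frac12+\frac14)\|f_{i,0}\|_1=\frac34\|f_{i,0}\|_*$. Summation completes the proof of \eqref{e-dec}.
\end{proof}

\subsection{The functional calculus}
The operator $A_2$ is $m$-accretive. By McIntosh's theorem \cite{McI} it therefore has a bounded $H^\infty(\cS_\theta)$-calculus for every $\theta>\omega$. We let $\varphi(A)$ act as zero on the null space of $A$.

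\begin{theorem}\label{t-calc}
Let $\theta\in(\omega,\pi)$ and $p\in(1,\infty)$. Then for all $\varphi\in H^\infty(\cS_\theta)$ and $f\in\LL^2\cap\LL^p$
\[
\|\varphi(A)f\|_{1,\infty}\le C_\theta\|\varphi\|_\infty\|f\|_1,\qquad\|\varphi(A)f\|_p\le C_{\theta,p}\|\varphi\|_\infty\|f\|_p .
\]
The angle of the bounded holomorphic functional calculus of $A_p$ is exactly $\omega$.
\end{theorem}

\begin{proof}
Let $\omega<\vartheta<\theta\wedge\frac\pi2$ and $M_\vartheta=\sup\{M(-z):|\arg z|=\vartheta\}$. We show that
\begin{equation}\label{e-quant}
\|\varphi(A)f\|_{1,\infty}\le C\big(\|\varphi(A)\|_{2\to2}+M_\vartheta^N\|\varphi\|_\infty\big)\|f\|_1\qquad(f\in\LL^2),
\end{equation}
where $C$ is independent of $\vartheta$ and $\theta$, and the supremum of $|\varphi|$ is needed only on $\partial\cS_\vartheta$.

First let $\varphi$ decay like a power at $0$ and at $\infty$. Then $\varphi(A)$ is bounded on $\LL^1$ by Theorem~\ref{t-res}(i), and
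\[
\varphi(A)(1-K_{\kappa\tau})=\frac1{2\pi i}\int_{\partial\cS_\vartheta}\varphi(z)\,\frac{\kappa\tau z}{1+\kappa\tau z}\,R(-z)\,\frac{dz}z .
\]
If $(F,\tau)$ is admissible and $f$ vanishes outside $F$, then Theorem~\ref{t-res}(ii) gives
\[
\|\varphi(A)(1-K_{\kappa\tau})f\|_{L^1(X\setminus F_\tau)}\le CM_\vartheta^N\|\varphi\|_\infty\|f\|_1\int_0^\infty\frac{1\wedge\kappa\tau r}{(1+\tau r)^\gamma}\,\frac{dr}r .
\]
The integral is finite and independent of $\tau$. So \eqref{e-quant} follows from Proposition~\ref{p-CZ} with $n=0$.

For general $\varphi$ apply this to $\varphi e_k$, where $e_k(z)=(1+z/k)^{-1}-(1+kz)^{-1}$. One has $|e_k|\le2$ on the right half-plane, $\|e_k(A)\|_{2\to2}\le2$, and $(\varphi e_k)(A)f\to\varphi(A)f$ in $\LL^2$. This proves \eqref{e-quant}. The bounds on $\LL^p$ follow by Marcinkiewicz interpolation and duality. The angle of the calculus cannot be smaller than $\omega(A_p)=\omega$.
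\end{proof}

Since \eqref{e-quant} is polynomial in $M_\vartheta$, an argument of Cowling, Doust, McIntosh and Yagi \cite{CDMY} allows us to dispense with holomorphy in the symmetric case.

\begin{corollary}\label{c-mikhlin}
Let $\mu$ be symmetric, and let $\varphi\in C^{N+1}(0,\infty)$ satisfy $|x^k\varphi^{(k)}(x)|\le1$ for all $x>0$ and $0\le k\le N+1$. Then $\varphi(A)$ is of weak type $(1,1)$ and bounded on $\LL^p$ for all $p\in(1,\infty)$.
\end{corollary}

\begin{proof}
The function $y\mapsto\varphi(e^y)$ and its first $N+1$ derivatives are bounded. Its Littlewood--Paley decomposition $\sum_{k\ge0}\Psi_k$ consists of functions with Fourier support in $[-2^{k+1},2^{k+1}]$ and $\|\Psi_k\|_\infty\le C2^{-k(N+1)}$. They are entire, with $|\Psi_k(z)|\le e^{2^{k+1}|\operatorname{Im}z|}\|\Psi_k\|_\infty$. Hence $\varphi_k=\Psi_k\circ\log$ is bounded by $C2^{-k(N+1)}$ on $\cS_{2^{1-k}}$.

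Take $\vartheta=2^{-k}$ in \eqref{e-quant}. Since $M_\vartheta\le1+1/\sin\vartheta$, we get $\|\varphi_k(A)f\|_{1,\infty}\le C2^{-k}\|f\|_1$. Therefore
\[
m(|\varphi(A)f|>\alpha)\le\sum_km\big(|\varphi_k(A)f|>c\,2^{-k/2}\alpha\big)\le C\alpha^{-1}\|f\|_1\qquad(f\in\LL^2).
\]
Interpolation and duality give the rest.
\end{proof}

\section{Linear parabolic equations}\label{s-par}

Let $b\in L^q(X_1)$ be complex valued, where $\ell/\beta_1<q<\infty$, and put $\cB u=\varepsilon^{-1}b\,u\one_{X_1}$. For $\ell=d-1$ the condition reads $q>d-1$, as in \cite{EMR}. In the situation of Remark~\ref{r-EMR}, and with $b=0$ on $\Sigma$, the problem \eqref{e-first}--\eqref{e-last} is the equation
\[
u'+Au+\cB u=f,\qquad u(0)=u_0,
\]
with $f=\varepsilon^{-1}(f_\Omega,f_\Gamma,f_\Sigma)$. We also allow $A$ to be rotated.

Recall that an operator $\cA$ in $\LL^p$ has \emph{maximal parabolic regularity} if for every $f\in L^r(J;\LL^p)$ the equation $u'+\cA u=f$, $u(0)=0$, has a unique solution in $W^{1,r}(J;\LL^p)\cap L^r(J;\dom(\cA))$. This property does not depend on $r\in(1,\infty)$, see \cite{Dor}.

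\begin{theorem}\label{t-mr}
Let $|\phi|<\frac\pi2-\omega$ and $\cA_p=e^{i\phi}A_p$.
\begin{enumerate}
\item[(i)] The operator $-(\cA_1+\cB)$, with domain $\dom(A_1)$, generates a holomorphic $C_0$-semigroup on $\LL^1$.
\item[(ii)] For all $u\in W^{1,1}(J;\LL^1)\cap L^1(J;\dom(A_1))$ with $u(0)=0$,
\[
\|u'\|_{L^{1,\infty}(J\times X)}+\|A_1u\|_{L^{1,\infty}(J\times X)}\le C\|u'+\cA_1u+\cB u\|_{L^1(J\times X)} .
\]
\item[(iii)] For all $p\in(1,\infty)$ the operator $\cA_p$ has maximal parabolic regularity.
\end{enumerate}
\end{theorem}

\begin{proof}
`(i)'. The exponent $q'$ satisfies $(d-2)q'<\ell$. So Lemma~\ref{l-smooth} and H\"older's inequality give
\begin{equation}\label{e-B}
\|\cB v\|_1\le Ct^{-a}\big(\|v\|_1+t\|A_1v\|_1\big)\qquad(v\in\dom(A_1),\ 0<t\le1),
\end{equation}
where $a=\ell/(\beta_1q)<1$. Thus $\cB$ has relative bound zero. By Corollary~\ref{c-angle} the operator $-\cA_1$ generates a bounded holomorphic semigroup, and (i) follows.

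`(ii)'. Let $\eta>0$. Put $G(t)=\cA e^{-(t+\eta)\cA}$ for $t>0$ and $G(t)=0$ for $t\le0$. Let $\cT_\eta$ be convolution with $G$ on $J$. It is bounded on $L^1(J\times X)$. By de Simon's theorem \cite{DeS}, the negative generator of a holomorphic semigroup on a Hilbert space has maximal parabolic regularity. Hence $\cT_\eta$ is bounded on $L^2(J\times X)$, uniformly in $\eta$.

We verify \eqref{e-horm} with $n=1$, uniformly in $\eta$. The operator $\cT_\eta(1-P_\tau)$ is convolution with
\[
W(t)=G(t)-\frac1\tau\int_0^\tau G(t-h)K_{\kappa\tau}\,dh .
\]
Holomorphy on $\LL^1$ gives $\|AG(t)\|_{1\to1}=\|G'(t)\|_{1\to1}\le Ct^{-2}$. For $t>2\tau$ we write
\[
W(t)=\kappa\tau AG(t)K_{\kappa\tau}+\frac1\tau\int_0^\tau\big(G(t)-G(t-h)\big)K_{\kappa\tau}\,dh
\]
and obtain $\|W(t)\|_{1\to1}\le C\tau t^{-2}$. So this part of the kernel defines a uniformly bounded operator on $L^1(J\times X)$.

The part with $0<t\le2\tau$ contributes nothing at times outside $I+[0,2\tau]$. It therefore suffices to show that
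\begin{equation}\label{e-short}
\int_0^{2\tau}\|W(t)v\|_{L^1(X\setminus F_\tau)}\,dt\le C\|v\|_1
\end{equation}
if $v\in\LL^1$ vanishes outside $F$. The second term in the definition of $W$ has norm at most $C\|AK_{\kappa\tau}\|_{1\to1}\le C/\tau$. For the first term we use the Cauchy integral over $\partial\cS_\vartheta$, where $\omega<\vartheta<\frac\pi2-|\phi|$. By Theorem~\ref{t-res}(ii),
\[
\|G(t)v\|_{L^1(X\setminus F_\tau)}\le C\|v\|_1\int_0^\infty e^{-ctr}(\tau r)^{-\gamma}\,dr\le Ct^{\gamma-1}\tau^{-\gamma}\|v\|_1 .
\]
This proves \eqref{e-short}. By Proposition~\ref{p-CZ} the operators $\cT_\eta$ are of weak type $(1,1)$, uniformly in $\eta$.

Now let $u$ be as in (ii) and put $f=u'+\cA_1u+\cB u$. Let $U$ be the semigroup from (i). By \eqref{e-B} and holomorphy, $\|\cB U_t\|_{1\to1}\le Ct^{-a}$ on $J$. Since $u=U*f$, the function $\tilde f=f-\cB u$ satisfies $\|\tilde f\|_1\le C\|f\|_1$. Moreover $\cT_\eta\tilde f=e^{-\eta\cA}\cA u\to\cA u$ in $L^1(J\times X)$ as $\eta\downarrow0$. This gives the estimate for $A_1u$, and $u'=\tilde f-\cA u$.

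`(iii)'. By Marcinkiewicz interpolation the $\cT_\eta$ are uniformly bounded on $L^p(J\times X)$ for $1<p\le2$. Up to reversal of time, their adjoints are the corresponding operators for $e^{-i\phi}A^*$. So the same holds for $2\le p<\infty$. Now let $\eta\downarrow0$, first for $f\in C(\overline J;\dom(A_p))$, and use density.
\end{proof}

\begin{rem}
The case $\phi=0$ of (iii) is \cite[Theorem~3.4]{EMR}. In (ii) one cannot replace weak $L^1$ by $L^1$, as this already fails for compactly supported functions and the heat operator.
\end{rem}

\section{The role of the lower density bound}\label{s-ex}

The definition of $A_p$ uses only the upper bound in \eqref{e-ahlfors}. We show that Corollary~\ref{c-angle} and Theorem~\ref{t-calc} also need the lower bound. The example is a discrete version of $-x^2\partial_x^2$ on $L^p((0,\infty);x^{-2}dx)$. For related phenomena caused by an irregular Neumann boundary see \cite{Kun}.

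\begin{proposition}\label{p-example}
Let $\Omega=(0,1)^d$, $\Gamma=\partial\Omega$, $\varepsilon=1$, and let $\mu$ be the identity. There is a finite measure $\sigma$, carried by countably many hyperplane sections of $\Omega$, such that $\sigma(B(x,r))\le Cr^{d-1}$ for all $x$ and $r$, and
\[
\omega(A_p+a)=\arcsin|1-\tfrac2p|\qquad\text{for all }p\in[1,\infty)\text{ and }a\ge0 .
\]
In particular, the semigroup is not holomorphic on $\LL^1$.
\end{proposition}

\begin{proof}
The inequality `$\le$' holds for all symmetric submarkovian semigroups by \cite{LP}; for $p=1$ it follows from contractivity.

For $n\ge1$ put $q=e^{1/n}$ and $k_n=2^n$, and choose $L=L_n>0$ with $(k_n+1)q^{k_n}L\le2^{-n-1}$. For $0\le k\le k_n$ let $y_k=Lq^{-k}$, and put the measure $(L^2/y_k)\mathcal H_{d-1}$ on $H_{n,k}=\{x\in\Omega:x_1=2^{-n}+y_k\}$. The sections for different $n$ lie in disjoint slabs, and the sum of all the weights $L^2/y_k$ is finite. Let $\sigma$ be the sum of these measures. It satisfies the upper bound.

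Fix $z=\frac1p+i\xi$ with real $\xi\ne0$. Let $u_n$ be the continuous function of $x_1$ which equals $y_k^z$ on $H_{n,k}$ for $1\le k\le k_n-1$, vanishes outside the open slab between $H_{n,k_n}$ and $H_{n,0}$, and is affine between consecutive sections. Integration by parts shows that $u_n\in\dom(A_p)$ and $Au_n=0$ in the volume. On each section, $Au_n$ is the left slope minus the right slope, divided by the weight. Hence $Au_n=\lambda_nu_n$ on $H_{n,k}$ for $2\le k\le k_n-2$, where
\[
\lambda_n=\frac1{L^2}\Big(\frac{1-q^{-z}}{1-q^{-1}}-\frac{q^z-1}{q-1}\Big)=\frac{z(1-z)+o(1)}{nL^2}\qquad(n\to\infty).
\]
On the four remaining sections $|Au_n|\le CnL^{-2}y_k^{1/p}\le Cn^2|\lambda_n|y_k^{1/p}$ for large $n$. Moreover $\int_\Omega|u_n|^p\,dx\le L^2$. Therefore
\[
\|u_n\|_p^p\ge(2^n-1)L^2,\qquad\|(A_p-\lambda_n)u_n\|_p^p\le Cn^{2p}|\lambda_n|^pL^2 .
\]
Since $|\lambda_n|\to\infty$, we get $\|(A_p+a-\lambda_n)u_n\|_p=o(|\lambda_n|\,\|u_n\|_p)$. So $\omega(A_p+a)\ge|\arg z(1-z)|$. Finally,
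\[
z(1-z)=\tfrac1p(1-\tfrac1p)+\xi^2+i\xi(1-\tfrac2p),
\]
and the supremum of $|\arg z(1-z)|$ over $\xi\neq0$ is $\arcsin|1-\frac2p|$.
\end{proof}

\section{Concluding remarks}\label{s-rem}

\begin{rem}
The results of Sections~\ref{s-ell}--\ref{s-par} remain true if $\varepsilon=0$ in the volume, that is, with $X=X_1$ and $m=\varepsilon\sigma$, provided $\sigma(X_1)>0$. To see this, note first that
\[
\|u\|_{L^2(\Omega)}\le C\big(\|\nabla u\|_{L^2(\Omega)}+\|u\|_{L^2(X_1)}\big)\qquad(u\in V).
\]
Indeed, $V$ embeds compactly into $L^2(\Omega)$ by \cite[Lemma~2.10]{EMR}. If the right hand side vanishes, then $u$ is constant, and the constant is zero by \eqref{e-local} with $i=0$ and $j=1$. So \eqref{e-weak} has a unique solution in $V$. Its trace is $(1+tA)^{-1}f$ for the $m$-sectorial operator $A$ in $L^2(X_1)$ associated with $\gt$ and the trace map in the sense of \cite{AE1}. For $j=1$, the proofs of Lemmas~\ref{l-smooth} and~\ref{l-decay} and of \eqref{e-moment} do not use the volume part of $m$. In the remaining proofs one omits the off-diagonal blocks and all terms with index $0$.

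In particular, the Dirichlet-to-Neumann semigroup of a bounded Lipschitz domain, with real, symmetric, measurable coefficients, is holomorphic of angle $\frac\pi2$ on $L^1(\partial\Omega)$. For the Laplacian its restriction to $C(\partial\Omega)$ is a $C_0$-semigroup by \cite[Theorem~1.1]{AE2}. By the case $p=\infty$ of Corollary~\ref{c-angle} and the identity theorem, this restriction is also holomorphic of angle $\frac\pi2$. That was obtained in \cite{EO} for $C^{1,\kappa}$-domains.
\end{rem}

\begin{rem}
The set $\Lambda$ need not contain $\Gamma$. On $\Gamma\setminus\Lambda$ the form encodes a static homogeneous Neumann condition. So Dirichlet, Neumann and dynamical conditions may occur together.
\end{rem}

\begin{rem}
The exponent $N$, and with it the number of derivatives in Corollary~\ref{c-mikhlin}, depends on the geometry and on the ellipticity constants through $\delta$. We do not determine its best value. Complex coefficients are not covered, since the proofs use the maximum principle.
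\end{rem}

\end{document}
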